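\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}} \newcommand\Z{\mathbb{Z}}
\newcommand\bA{\mathbb{A}} \newcommand\bP{\mathbb{P}}
\newcommand\vv{\mathbb{V}} \newcommand\ww{\mathbb{W}}
\newcommand\bO{\mathbb{O}} \newcommand\bU{\mathbb{U}}
\newcommand\bH{\mathbb{H}} \newcommand\bL{\mathbb{L}}
\newcommand\bF{\mathbb{F}}
\newcommand\sA{\mathscr{A}} \newcommand\sB{\mathscr{B}}
\newcommand\sC{\mathscr{C}} \newcommand\sE{\mathscr{E}}
\newcommand\sG{\mathscr{G}} \newcommand\sI{\mathscr{I}}
\newcommand\sK{\mathscr{K}} \newcommand\sL{\mathscr{L}}
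\newcommand\sP{\mathscr{P}} \newcommand\sQ{\mathscr{Q}}
\newcommand\sR{\mathscr{R}}
\newcommand\cN{\mathcal{N}} \newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}} \newcommand\cD{\mathcal{D}}
\newcommand\oR{\mathbf{R}} \renewcommand\H{\mathrm{H}}
\newcommand\gr{\mathrm{gr}} \newcommand\rat{\mathrm{rat}}
\newcommand\ind{\mathrm{ind}} \newcommand\Symm{\mathrm{Symm}}
\newcommand\Dec{\mathrm{Dec}\,} \newcommand\Gys{\mathrm{Gys}}
\newcommand\ten{\otimes}

\begin{document}
\title[Formality with arbitrary monodromy]{Formality for quasi-projective varieties with arbitrary monodromy at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a cohomological model for every relative Malcev homotopy type of a smooth quasi-projective variety, with no condition on the monodromy at infinity. It is the first page of an explicit multiplicative spectral sequence, defined from the local monodromy operators, and it is the associated graded object of the mixed twistor structure on the homotopy type. For semisimple local monodromy with arbitrary eigenvalues, the Gysin spectral sequence also gives a model. We show that the latter statement fails in general, even for local systems of geometric origin on $M_{0,5}$.
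\end{abstract}

\maketitle

\section*{Introduction}

This paper has two aims: to find a cohomological model for every relative Malcev homotopy type of a smooth quasi-projective variety, and to decide whether the Gysin spectral sequence always provides one.

Let $j\colon Y\to X$ be the complement of a simple normal crossings divisor $D$ in a smooth complex projective variety. Morgan \cite{Morgan} showed that the Gysin spectral sequence determines the real homotopy type of $Y$. A Zariski-dense representation $\rho\colon\pi_1(Y,y)\to R(\R)$ in a pro-reductive group gives a local system of algebras $\bO$ with fibre $O(R)$. The relative Malcev homotopy type is the equivariant de Rham algebra $A^\bullet(Y,\bO)$, and the largest choice of $R$ gives the schematic homotopy type.

When $\rho$ has unitary monodromy around $D$, Pridham \cite[\S\S 12.3, 14]{Pridham} proved that this homotopy type has a mixed twistor structure, which splits over $\cS=\R[x]$. Its associated graded object is the Gysin algebra
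\[
\Gys(\bO)=\Big(\bigoplus_{p,b}\H^p(X,\oR^bj_*\bO)[-p-b],\ d_2\Big).
\]
In \cite[\S 12.5]{Pridham} he asks what happens for other monodromy. He suggests that the Leray spectral sequence should still govern the weights, and points to the lack of a cup product on intersection cohomology as an obstacle.

Mixed structures on several related invariants are known beyond the unitary case. Hain \cite{Hain} treats relative completions of fundamental groups for variations of Hodge structure. Lef\`evre \cite{Lefevre} treats deformation theory for variations with unipotent monodromy, using multiplicative mixed Hodge complexes. Bakker, Brunebarbe and Tsimerman \cite{BBT} put mixed twistor structures on deformation rings of local systems with any monodromy, and Tubach \cite{Tubach} makes the six operations on mixed Hodge modules homotopy coherent. Given the theories of Saito and Mochizuki, the existence of a mixed structure on $A^\bullet(Y,\bO)$ is fairly formal, and for us it is a tool. Our concern is to compute its associated graded object.

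We construct a sheaf of CDGAs $\sA(\bO)$ representing $\oR j_*\bO$, with a multiplicative filtration $J$. The definition uses only the divisor, the local system and the monodromy filtrations of the local monodromy operators. Theorem \ref{main} shows that for \emph{every} $\rho$ there is a quasi-isomorphism of CDGAs
\[
A^\bullet(Y,\bO)\ \simeq\ \Big(\bigoplus_{a,n}\H^n(X,\gr^J_a\sA(\bO))[-n],\ d_1\Big),
\]
and that the right-hand side, with $\H^n(X,\gr^J_a)$ in weight $n+a$, is the associated graded object of the mixed twistor structure. When the local monodromy is semisimple, Theorem \ref{gysin} shows that $\Gys(\bO)$ is also a model, whatever the eigenvalues.

Two examples show that the more obvious generalisations are false. In Theorem \ref{counter}, $A^\bullet(Y,\bO)$ is not quasi-isomorphic to the Gysin algebra of any compactification, even if weights are ignored. In Proposition \ref{hesse}, the intersection complex of $\bO$ has no associative commutative product, so $J$ cannot be replaced by the usual weight filtration of $\oR j_*\bO$.

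The closest precursor of $J$ is El Zein's description \cite{ElZein} of that usual weight filtration for unipotent variations of Hodge structure. Following a formula of Kashiwara and Kawai, he intersects monodromy filtrations along chains of strata. We use such chains too, but with polynomial forms and a different indexing. This makes the filtration multiplicative at the cost of larger graded pieces. The passage from purity to formality goes back to Morgan; see \cite{CH} for a general account.

\subsection*{Structure of the paper}
Section \ref{model} defines the model. Section \ref{sheaves} states the results of Saito and Mochizuki which we use, and constructs multiplicative resolutions by Nori's method. The key step is the purity theorem of Section \ref{puritysn}. Section \ref{formalsn} deduces formality and splitting, and Section \ref{examples} contains the counterexamples.

\subsection*{Notation}
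The variety $X$ is connected, and $D$ has smooth irreducible components $D_1,\dots,D_r$. For $\sigma\subset\{1,\dots,r\}$, put
\[
D_\sigma=\bigcap_{i\in\sigma}D_i,\qquad X_\sigma=D_\sigma-\bigcup_{i\notin\sigma}D_i,
\]
with inclusion $i_\sigma\colon X_\sigma\to X$; thus $X_\emptyset=Y$. For a sheaf $F$ on $X$, we write $F_\sigma$ for its restriction to $D_\sigma$, extended by zero. Sheaves are real, and $f_*$ is underived. CDGAs are non-negatively graded. A quasi-isomorphism $\simeq$ may be a zigzag. Sections of $R$-equivariant sheaves are taken one isotypic component at a time. We write MTS and MHS for real mixed twistor and mixed Hodge structures, as in \cite{Pridham}.

\section{The monodromy weight spectral sequence}\label{model}

Let $\vv$ be a semisimple local system of finite rank on $Y$. All our constructions will be additive in $\vv$, and we extend them to direct sums such as $\bO$.

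\subsection{Logarithms}

Let $\pi\colon\tilde X\to X$ be the real oriented blow-up along the $D_i$. It is a manifold with corners with interior $Y$, so $\vv$ extends uniquely to it. The fibres of $\pi$ over $X_\sigma$ are tori $(S^1)^\sigma$. Over $\pi^{-1}D_i$, monodromy around $D_i$ is an automorphism $T_i$ of $\vv$, and we let $N_i$ be the logarithm of its unipotent part.

\begin{definition}
Let $W^\sigma$ be the monodromy filtration, centred at $0$, of the nilpotent operator $N_\sigma=\sum_{i\in\sigma}N_i$ on $\vv|_{\pi^{-1}D_\sigma}$.
\end{definition}

This filtration is functorial in $\vv$ and compatible with tensor products.

Let $G$ be the torsion-free group of rational functions on $X$ which are regular at $y$ with value $1$. Let $\sG$ be the subsheaf of the constant sheaf $G$ whose stalk at $x$ consists of functions with no zeros or poles near $x$ except along $D$. For such $f$, the function $f/|f|$ extends continuously to a neighbourhood of $\pi^{-1}(x)$. The following is a variant of the logarithmic structure sheaf of \cite{KN}.

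\begin{definition}
Let $\sE$ be the sheaf on $\tilde X$ of pairs $(f,\phi)$, where $f\in\pi^{-1}\sG$ and $\phi$ is a continuous real function with $e^{2\pi i\phi}=f/|f|$. It is an extension of $\pi^{-1}\sG$ by $\Z$. Let $\sL$ be the quotient of $\Symm(\sE\ten\R)$ identifying $1\in\Z$ with the unit, and write $\ell_f$ for the class of $(f,\phi)$. Let
\[
\Omega=\sL\ten\Lambda^\bullet(\pi^{-1}\sG\ten\R)
\]
be the algebraic de Rham complex of $\sL$ over $\R$, and set $\sK=\sK(\vv)=\pi_*(\vv\ten\Omega)$.
\end{definition}

The stalks of $\sL$ are polynomial rings, so $\Omega$ is a resolution of $\R$.

We can cover $X$ by Zariski opens $U$ on which the components $D_i$ meeting $U$, say for $i\in I$, have equations $z_i\in G$. Write $\ell_i=\ell_{z_i}$, and for $\sigma\subset I$ put
\[
\Omega(\sigma)=\R[\ell_i,d\ell_i:i\in\sigma],\qquad \Lambda(\sigma)=\Lambda^\bullet(d\ell_i:i\in\sigma).
\]
We have $\sG|_U=\Z^I\oplus\sG'$, where $\sG'$ consists of functions of order zero along each $D_i$, $i\in I$. Sections of $\sG'$ are invertible functions, so their arguments are locally defined on $U$. Hence $\Omega=\Omega(I)\ten\pi^{-1}\sC$ over $U$, for a resolution $\sC$ of $\R_U$.

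Factor $\pi$ over $D_\sigma$ as $\pi^{-1}D_\sigma\xrightarrow{\pi'}\tilde D_\sigma\xrightarrow{\pi''}D_\sigma$, where $\tilde D_\sigma$ is the real oriented blow-up along the remaining components. Local systems on $\tilde D_\sigma$ are the same as local systems on $X_\sigma$. Over $U$, define
\[
\Psi_\sigma=\pi'_*(\vv\ten\R[\ell_i:i\in\sigma]),\qquad
\Phi_\sigma(\ww)=\pi''_*(\ww\ten\Omega(I-\sigma))\ten\sC,
\]
where $\ww$ is a complex of filtered colimits of finite rank local systems on $X_\sigma\cap U$.

\begin{lemma}\label{local}
Over $U$, the following hold.
\begin{enumerate}
\item $\Psi_\sigma$ is the local system of elements $\exp(-\sum_{i\in\sigma}\ell_iN_i)v$, for $v$ in the largest summand of $\vv|_{\pi^{-1}D_\sigma}$ on which the $T_i$, $i\in\sigma$, are unipotent.
\item $\Phi_\sigma$ is exact, and $\Phi_\sigma(\ww)\simeq\oR i_{\sigma*}\ww$ for bounded complexes $\ww$ of finite rank. On $X_\sigma$, the functor $\Phi_\sigma$ is tensor product with a resolution of $\R$.
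\item $\sK_\sigma=\Phi_\sigma(\Psi_\sigma\ten\Lambda(\sigma))$, where $\Psi_\sigma\ten\Lambda(\sigma)$ has differential $-\sum_{i\in\sigma}N_i\,d\ell_i$.
\end{enumerate}
In particular, $\sK\simeq\oR j_*\vv$.
\end{lemma}
\begin{proof}
Let $T$ be an automorphism of a finite-dimensional space $V$, and consider the operator $p(\ell)\mapsto Tp(\ell+1)-p(\ell)$ on $V[\ell]$. If $1$ is not an eigenvalue of $T$, it is bijective, by induction on the degree. If $T=\exp N$ is unipotent, multiplication by $\exp(-\ell N)$ conjugates it to the usual difference operator, which is surjective with kernel the constants. Applying this to each circle in turn gives (1), and shows that the terms of $\ww\ten\Omega(I-\sigma)$ are $\pi''_*$-acyclic. Since $\oR\pi''_*\ww=\oR i_{\sigma*}\ww$, this gives (2). Proper base change and the projection formula give (3). The last statement is the case $\sigma=\emptyset$.
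\end{proof}

\subsection{The filtration}

\begin{definition}
Let $\sP$ be the sheaf of CDGAs on $X$ generated by variables $t_\sigma,dt_\sigma$ of degrees $0,1$, supported on $D_\sigma$, for all $\sigma\ne\emptyset$. The relations say that a variable indexed by $\sigma$ annihilates a variable indexed by $\tau$ unless $\sigma\subset\tau$ or $\tau\subset\sigma$. Set
\[
\sA=\sA(\vv)=\sK(\vv)\ten\sP.
\]
\end{definition}

Explicitly, $\sP$ is the direct sum of $\R_X$ and one complex for each chain $\emptyset\ne\sigma_1\subsetneq\dots\subsetneq\sigma_k$. That complex is constant on $D_{\sigma_k}$, and its fibre is the tensor product of the acyclic ideals $(t_{\sigma_i},dt_{\sigma_i})\subset\R[t_{\sigma_i},dt_{\sigma_i}]$. Thus $\sA\simeq\oR j_*\vv$.

For $\sigma\ne\emptyset$, let $P_{<\sigma}$ and $\sP_{>\sigma}$ be the subalgebras of $\sP_\sigma$ generated by the variables indexed by $\tau\subsetneq\sigma$ and by $\tau\supsetneq\sigma$, respectively. The first is constant on $D_\sigma$, and the second is a resolution of $\R_{D_\sigma}$. There is a map of complexes, compatible with products,
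\[
e_\sigma\colon\sA\to\sK_\sigma\ten P_{<\sigma}\ten\sP_{>\sigma}.
\]
It restricts to $D_\sigma$, sets $t_\sigma=1$ and $dt_\sigma=0$, and kills the variables whose indices are not comparable with $\sigma$.

\begin{definition}\label{Jdef}
Define an increasing filtration $M^\sigma$ on the target of $e_\sigma$ by assigning levels as follows, adding levels in products, and applying $\pi_*$:
\begin{itemize}
\item $W^\sigma_k\vv$ has level $k$;
\item $d\ell_f$ has level $1$ if $f$ has a zero or pole along some $D_i$ with $i\in\sigma$;
\item $dt_\tau$ has level $-1$ if $\tau\subsetneq\sigma$;
\item all other generators of $\Omega$ and $\sP$ have level $0$.
\end{itemize}
Set $J_a\sA=0$ for $a<0$, and
\[
J_a\sA=\bigcap_{\sigma\ne\emptyset}e_\sigma^{-1}(M^\sigma_a)\qquad\text{for }a\ge0.
\]
\end{definition}

The filtration $J$ is finite for $\vv$ of finite rank, and
\[
J_a\sA(\vv)\cdot J_b\sA(\vv')\subset J_{a+b}\sA(\vv\ten\vv').
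\]
We will see in Lemma \ref{monodromy} that, because $\vv$ is semisimple, each $N_i$ with $i\in\sigma$ lowers $W^\sigma$ on $\Psi_\sigma$ by two. By Lemma \ref{local}(3), $M^\sigma$ and $J$ are therefore filtrations by subcomplexes.

\begin{definition}
Set
\[
E(\vv)=\Big(\bigoplus_{a,n\ge0}\H^n(X,\gr^J_a\sA(\vv))[-n],\ d_1\Big),
\]
where $d_1$ is the connecting map, and give the $(a,n)$ summand weight $n+a$.
\end{definition}

Cup product makes $E(\bO)$ an $R$-equivariant CDGA, whose product and differential respect weights. Its weight $0$ part is $\R$, and we augment it by the projection $E(\bO)\to\R\subset O(R)$.

\begin{example}
If $D$ is smooth, write $\Psi$ for $\Psi_{\{i\}}$ on $D_i$, with its monodromy filtration. Then $\gr^J_0\sA$ has cohomology sheaves $j_*\vv$ and $\gr_{-1}\Psi$ in degrees $0$ and $1$. For $a>0$, those of $\gr^J_a\sA$ are $\gr_a\Psi$ and $\gr_{a-1}\Psi$. Thus $E(\vv)$ is finite-dimensional. When components of $D$ meet, the polynomial forms generally make it infinite-dimensional.
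\end{example}

\section{Constructible mixed sheaves}\label{sheaves}

\subsection{Review}

We treat two theories in parallel. For a smooth quasi-projective variety $Z$, let $\cD(Z)$ be the bounded derived category of one of the following:
\begin{itemize}
\item algebraic mixed twistor $D$-modules with real structure which are regular and purely imaginary, including at infinity; in this case put $\cT=\mathrm{MTS}$;
\item algebraic real mixed Hodge modules; in this case put $\cT=\mathrm{MHS}$.
\end{itemize}
Taking the underlying complex of sheaves gives a conservative functor $\rat\colon\cD(Z)\to D^b_c(Z,\R)$, exact for the perverse $t$-structures. Call an object \emph{lisse} if its image is a local system in degree $0$.

\begin{theorem}[Saito, Sabbah, Mochizuki]\label{input}\leavevmode
\begin{enumerate}
\item The six operations, with their standard natural transformations, exist on the categories $\cD(Z)$ and commute with $\rat$. Over a point, $\cD=D^b(\cT)$, and $\rat$ takes the underlying vector space.
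\item The functors $f^*,\oR f_!$ preserve upper bounds on weights, and $f^!,\oR f_*$ preserve lower bounds. Intermediate extension preserves purity. A lisse object has a weight filtration with pure lisse quotients, which induces the weight filtration on each stalk.
\item In the twistor case, $\rat$ is an equivalence from pure lisse objects of weight $0$ to semisimple local systems.
\item In either case, admissible graded-polarisable variations of MHS with quasi-unipotent local monodromy define lisse objects, compatibly with pullbacks and tensor products.
\end{enumerate}
\end{theorem}

For the Hodge case, see \cite[Theorem 3.27 and \S 4]{Saito}. For the twistor case, see \cite[Chapters 7, 13 and 14]{MTM}; the purely imaginary theory is also used in \cite[\S 4]{BBT}. Part (3) with complex coefficients is due to Mochizuki \cite{Tame}, \cite[Theorem 1.4.4]{Wild}. A real structure is an involutive isomorphism with the conjugate object, so it transfers across that equivalence.

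Gluing over strata gives a second $t$-structure on $\cD(Z)$, which lifts the ordinary one on $D^b_c(Z,\R)$; see \cite[4.6]{Saito} or \cite[\S 1]{Tubach}. Let $\cN(Z)$ be its heart. The functor $\rat$ from $\cN(Z)$ to constructible sheaves is exact and faithful. Hence $\cN(Z)$ is a noetherian symmetric monoidal abelian category, and tensor products, pullbacks and extensions by zero are exact.

We extend all functors to $\ind\,\cN(Z)$ by filtered colimits. This includes $\rat$, which remains exact and faithful, and the cohomology functors $\H^q(Z,-)$, which take values in $\ind\,\cT$. The category $\ind\,\cN(Z)$ is locally noetherian, so filtered colimits of injectives are injective. Part (2) of the theorem gives two estimates, the first after stratifying $Z$:
\begin{itemize}
\item[(W1)] if $Z$ is projective and all stalks of $F$ have weights $\le w$, then $\H^q(Z,F)$ has weights $\le w+q$;
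\item[(W2)] if $F$ is lisse with stalks of weights $\ge w$, then $\H^q(Z,F)$ has weights $\ge w+q$.
\end{itemize}

\subsection{Multiplicative resolutions}

The next argument is Nori's \cite{Nori}; it was adapted to mixed sheaves in \cite{Tubach}.

\begin{lemma}\label{nori}
If $I\in\ind\,\cN(Z)$ is injective, then $\H^q(Z,I)=0$ for $q>0$.
\end{lemma}
\begin{proof}
We first show, by induction on $n$, that each $F\in\cN(\bA^n)$ embeds in an object with no higher cohomology. Choose a non-empty hypersurface $S$ off which $F$ is lisse, and a linear projection $p\colon\bA^n\to\bA^{n-1}$ which is finite on $S$. Let $F'\subset F$ be the extension by zero from the complement of $S$. On $\bA^n\times_{\bA^{n-1}}\bA^n$, with diagonal $\Delta$, set $K=\ker(p_1^*F'\to\Delta_*F')$, and put $F''=\oR^1p_{2*}K$. By \cite[Proposition 2.2]{Nori}, the connecting map $F'\to F''$ is injective and $\oR p_*F''=0$. Both assertions can be checked after applying $\rat$.

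The pushout $F_1=F\oplus_{F'}F''$ therefore has $\oR p_*F_1=p_*(F|_S)$, concentrated in degree $0$. Embed $p_*F_1$ in an object $F_2$ with no higher cohomology. The pushout $F_3$ of $F_1\leftarrow p^*p_*F_1\to p^*F_2$ contains $F$ and has $\oR p_*F_3=F_2$, which completes the induction.

Closed embeddings in affine space now show that on a smooth affine variety, higher cohomology classes are killed by monomorphisms. Restriction to an open subvariety preserves injectives, since extension by zero is exact. Hence $\H^q(U,I)=0$ for $q>0$ and affine opens $U\subset Z$.

For opens $U'\subset U$, the map $\H^0(U,I)\to\H^0(U',I)$ is surjective. Indeed, for $T\in\cT$, any map to $I$ from the constant object $T$ on $U'$, extended by zero, extends to the constant object on $U$. The lemma follows from the Mayer--Vietoris sequence, by induction on the size of an affine cover.
\end{proof}

Thus the $\H^q(Z,-)$ are the derived functors of $\H^0(Z,-)$, and bounded below complexes in $\ind\,\cN(Z)$ have hypercohomology in $\ind\,\cT$. Its underlying vector space is ordinary hypercohomology whenever $Z$ is projective or the cohomology sheaves are constructible.

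From now on, we regard $\bO$ as an algebra in $\ind\,\cN(Y)$ which is a direct sum of pure lisse objects of weight $0$. In the twistor case this is always possible, by Theorem \ref{input}(3). By \emph{the Hodge case}, we mean that $R$ is a quotient of the group ${}^{\mathrm{VHS}}\varpi_1(Y,y)$ of \cite[\S 12]{Pridham}, whose representations underlie polarisable variations of Hodge structure, and that the local monodromy is quasi-unipotent. Then $\bO$ is a sum of variations of weight $0$. In either case $O(R)=\bO_y$ is a Hopf algebra in $\ind\,\cT$, and an $R$-equivariant object means an $O(R)$-comodule.

\begin{lemma}\label{resolve}
Take $y\in Z$, and let $\sB$ be an $R$-equivariant CDGA in $\ind\,\cN(Z)$. Assume it has an exhaustive multiplicative filtration $J$ with $J_{-1}=0$, and an augmentation $\sB\to y_*O(R)$ which is surjective on $J_0$. Then there is a filtered quasi-isomorphism $\sB\to\hat\sB$ of such objects for which:
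\begin{enumerate}
\item the kernel of the augmentation on each $J_a\hat\sB$ is termwise injective;
\item each stalk $\rat\,\hat\sB_x$ is the tensor product of $\rat\,\sB_x$ with the symmetric algebra of an acyclic complex.
\end{enumerate}
\end{lemma}
\begin{proof}
Form the Rees algebra $\sR=\bigoplus_aJ_a\sB\,h^a$, and let $\mathfrak m$ be the kernel of $\sR\to y_*O(R)[h]$. Every comodule embeds in one of the form $I\ten O(R)$ with $I$ injective. This is injective both as a comodule and in $\ind\,\cN(Z)$, since $O(R)$ is a sum of dualisable objects. We may therefore choose an equivariant monomorphic quasi-isomorphism $\mathfrak m\to\sI$ to a non-negatively graded complex of injectives, separately in each $h$-degree. Set
\[
\sR'=\sR\ten_{\Symm\,\mathfrak m}\Symm\,\sI,
\]
and extend the augmentation by sending $\sI$ to $0$.

On underlying stalks, $\sI_x=\mathfrak m_x\oplus C$ with $C$ acyclic, so $\sR'_x=\sR_x\ten\Symm\,C$. Thus $\sR\to\sR'$ is a quasi-isomorphism, and $h$ acts injectively on $\sR'$. Iterate this construction and take the colimit. Since $h$ still acts injectively, the colimit is the Rees algebra of a filtered CDGA $\hat\sB$. Each transition map of augmentation ideals factors through a complex of injectives, giving (1). Setting $h=1$ in the description of stalks gives (2).
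\end{proof}

\section{Purity}\label{puritysn}

In this section, $\vv$ is a pure lisse object of weight $0$ on $Y$.

\subsection{Local weights}

We first lift $\sK$ to $\ind\,\cN(X)$. For a finitely generated subgroup $G'\subset G$, the torus with character group $G'$ carries the Kummer variation
\[
0\to\R\to\sE_{G'}\to G'\ten\R(-1)\to0.
\]
It is split at the identity and functorial in $G'$. Take a Zariski open $u\colon U\to X$ such that all elements of $G'$ are invertible on $U\cap Y$. Pulling $\sE_{G'}$ back to $U\cap Y$ lifts the subalgebra $\Omega_{G'}\subset\Omega$ generated by the $\ell_f,d\ell_f$ with $f\in G'$.

Order the pairs $(U,G')$ by inclusion in both entries. On stalks we see that $\sK$ is the colimit of the complexes $u_!j_*(\vv\ten\Omega_{G'})$, and this gives the lift. It respects products and the local decompositions of \S\ref{model}, by functoriality in $G'$. The class $d\ell_f$ has weight $2$. The splitting at the identity gives an augmentation $\sK(\vv)\to y_*\vv_y$. We lift $\sP$ by giving all its generators weight $0$.

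In particular, $\Psi_\sigma=i_\sigma^*j_*(\vv\ten\R[\ell_i:i\in\sigma])$ is lisse, and $N_i=-\partial/\partial\ell_i$ is a morphism $\Psi_\sigma\to\Psi_\sigma(-1)$. The following proof uses Deligne's argument from \cite[1.8.4]{Weil2}.

\begin{lemma}\label{monodromy}
For $\sigma\neq\emptyset$, the weight filtration of $\Psi_\sigma$ is $W^\sigma$. Hence $N_iW^\sigma_k\subset W^\sigma_{k-2}$ on $\Psi_\sigma$ for all $i\in\sigma$.
\end{lemma}
\begin{proof}
Fix $x\in X_\sigma\cap U$, and write $\psi(\vv)$ for the stalk of $\Psi_\sigma$ at $x$. Choose a smooth locally closed curve $C\subset U$, meeting $D$ only at $x$, on which the $z_i$ with $i\in\sigma$ all restrict to the same uniformiser. Let $k\colon C-\{x\}\to C$ be the inclusion. Restriction gives an injective morphism
\[
\psi(\vv)\to k_*(\vv\ten\R[\ell])_x,\qquad \exp\Big(-\sum\ell_iN_i\Big)v\mapsto\exp(-\ell N_\sigma)v.
\]
It sends $\ker N_\sigma$ into $(k_*\vv)_x$. On a curve, $k_*\vv$ is the intermediate extension up to shift, so is pure. Hence $\ker N_\sigma$ has weights $\le0$.

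Decompose $\gr^W\psi(\vv)$ into homogeneous Jordan strings for $N_\sigma$. Suppose one string occupies the weights $c+m,c+m-2,\dots,c-m$. Its tensor square contains a non-zero vector of weight $2c$ killed by $N_\sigma$. Since $\psi(\vv)^{\ten2}$ embeds in $\psi(\vv^{\ten2})$ and $\gr^W$ is exact, we get $c\le0$. As $\psi(\vv^\vee)$ is dual to $\psi(\vv)$, we also get $c\ge0$. Every string is thus centred at $0$, which characterises the monodromy filtration.
\end{proof}

Over $U$, the filtration which $W^\sigma$ induces on the terms of $\sK_\sigma$ is the monodromy filtration of the nilpotent morphism $-\sum_{i\in\sigma}\partial/\partial\ell_i$, by exactness of $\Phi_\sigma$. It is built from kernels and images, so is a filtration by subobjects. The same then holds for $M^\sigma$ and $J$ over each $U$, and hence on $X$, by summing their extensions by zero.

\subsection{Global weights}

\begin{theorem}\label{purity}
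For all $a\ge-1$ and all $n$:
\begin{enumerate}
\item $\H^n(X,J_a\sA)$ has weights $\le n+a$;
\item $\H^n(X,\sA/J_a\sA)$ has weights $>n+a$.
\end{enumerate}
Consequently, $\H^n(X,\gr^J_a\sA)$ is pure of weight $n+a$.
\end{theorem}
\begin{proof}
For $a=-1$, the first statement is trivial and the second is (W2) on $Y$. Assume that $a\ge0$.

For $\sigma\ne\emptyset$, let $\sB_\sigma\subset\sK_\sigma\ten P_{<\sigma}$ be the subcomplex defined by the conditions $e_\tau(\beta)\in M^\tau_a$ for all $\emptyset\ne\tau\subsetneq\sigma$. Over $U$, Lemma \ref{local} gives
\[
\sK_\sigma\ten P_{<\sigma}=\Phi_\sigma(L),\qquad L=\Psi_\sigma\ten\Lambda(\sigma)\ten P_{<\sigma}.
\]
For $\tau\subset\sigma$, the filtration $M^\tau$ involves only $N_\tau$, the $d\ell_i$ with $i\in\tau$, and variables of $P_{<\sigma}$. It is therefore obtained by applying $\Phi_\sigma$ to a filtration by local systems. By exactness, $\sB_\sigma=\Phi_\sigma(L')$, where $L'\subset L$ is the subcomplex defined by the same conditions.

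By Lemma \ref{monodromy}, $\gr^{W^\sigma}_k\Psi_\sigma\ten\Lambda(\sigma)^b\ten P_{<\sigma}^c$ has weight $k+2b$. Its degree is $b+c$ and its level is $k+b-c$. Thus level is weight minus degree:
\begin{equation}\label{key}
M^\sigma_aL^q=W_{a+q}L^q.
\end{equation}

To prove (1), take $x\in X_\sigma$. Only variables indexed by subsets of $\sigma$ survive at $x$, so
\[
(J_a\sA)_x=\{\beta\in\sB_{\sigma,x}[t_\sigma,dt_\sigma]:\ \beta|_{t_\sigma=1}\in M^\sigma_a\}.
\]
Evaluation at $t_\sigma=1$ maps this onto $(\sB_\sigma\cap M^\sigma_a)_x$, with acyclic kernel $\sB_{\sigma,x}\ten(t_\sigma-1,dt_\sigma)$. Hence $(J_a\sA)_x\simeq(L'\cap M^\sigma_aL)_x$. By \eqref{key}, its $q$th cohomology has weights $\le a+q$. The same bound holds on $Y$, where $J_a\sA\simeq\vv$. Now (W1) and the hypercohomology spectral sequence give (1).

To prove (2), let $J^m\subset\sA$ be defined by the conditions $e_\sigma(\alpha)\in M^\sigma_a$ for $1\le|\sigma|\le m$. Thus $J^0=\sA$ and $J^r=J_a\sA$. Put $\sQ_\sigma=\sB_\sigma/(\sB_\sigma\cap M^\sigma_a)$. We claim that the maps $e_\sigma$ induce an isomorphism
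\begin{equation}\label{layers}
J^{m-1}/J^m\ \cong\ \bigoplus_{|\sigma|=m}\sQ_\sigma\ten\sP_{>\sigma}.
\end{equation}
For $\tau\subsetneq\sigma$, the evaluations $e_\sigma$ and $e_\tau$ commute, and variables indexed by sets containing $\sigma$ have level $0$ for $M^\tau$. Hence $e_\sigma$ maps $J^{m-1}$ into $\sB_\sigma\ten\sP_{>\sigma}$. The map \eqref{layers} is therefore defined, and it is injective by the definition of $J^m$.

For surjectivity, take a local section $\beta$ of $\sB_\sigma\ten\sP_{>\sigma}$. Since $t_\sigma$ is supported on $D_\sigma$, the product $t_\sigma\beta$ is a section of $\sA$, with $e_\sigma(t_\sigma\beta)=\beta$. For $\tau\subsetneq\sigma$, we have $e_\tau(t_\sigma\beta)=t_\sigma e_\tau(\beta)\in M^\tau_a$. Every other $\tau\ne\sigma$ with $|\tau|\le m$ is incomparable with $\sigma$, so $e_\tau(t_\sigma\beta)=0$. This proves the claim.

As $\sP_{>\sigma}$ resolves $\R_{D_\sigma}$, it remains to show that $\H^n(X,\sQ_\sigma)$ has weights $>n+a$. Write $P_{<\sigma}$ as a union of finite-dimensional subcomplexes, by bounding the total degree in the variables $t_\tau,dt_\tau$. Cohomology on $X$ commutes with filtered colimits, so we may replace $P_{<\sigma}$ by one of these subcomplexes in the definitions of $\sB_\sigma$ and $L$. Locally,
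\[
\sQ_\sigma=\Phi_\sigma\big(L'/(L'\cap M^\sigma_aL)\big),
\]
so $\sQ_\sigma\simeq\oR i_{\sigma*}i_\sigma^*\sQ_\sigma$ by Lemma \ref{local}. Hence restriction $\H^n(X,\sQ_\sigma)\to\H^n(X_\sigma,\sQ_\sigma)$ is an isomorphism. By \eqref{key}, the $q$th cohomology sheaf of $i_\sigma^*\sQ_\sigma$ is lisse of weights $>a+q$. Applying (W2) on the smooth variety $X_\sigma$ proves (2).

Finally, for $a\ge0$ consider the exact sequences
\begin{gather*}
\H^n(X,J_a\sA)\to\H^n(X,\gr^J_a\sA)\to\H^{n+1}(X,J_{a-1}\sA),\\
\H^{n-1}(X,\sA/J_a\sA)\to\H^n(X,\gr^J_a\sA)\to\H^n(X,\sA/J_{a-1}\sA).
\end{gather*}
The outer terms have weights $\le n+a$ in the first sequence, and $\ge n+a$ in the second.
\end{proof}

\section{Formality and splitting}\label{formalsn}

\subsection{Arbitrary monodromy}

By \cite[\S 14.3]{Pridham}, an $R$-equivariant $O(R)$-augmented CDGA in ind-MTS of non-negative weights defines a non-positively weighted MTS on the underlying homotopy type. The same holds for MHS. All quasi-isomorphisms in this section are equivariant and respect augmentations.

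\begin{theorem}\label{main}
Let $\rho\colon\pi_1(Y,y)\to R(\R)$ be any Zariski-dense representation in a pro-reductive group. There is an $R$-equivariant augmented CDGA $A$ in ind-MTS of non-negative weights, canonical up to quasi-isomorphism and independent of $X$, with the following properties.
\begin{enumerate}
\item The underlying real CDGA is quasi-isomorphic to $A^\bullet(Y,\bO)$, and the resulting structure on $\H^*(Y,\bO)$ is that of Theorem \ref{input}.
\item There is a weight-preserving quasi-isomorphism $\gr^WA\simeq E(\bO)$.
\item There is an $\cS$-linear quasi-isomorphism $A\ten\cS\simeq E(\bO)\ten\cS$, respecting weight and twistor filtrations. In particular,
\[
A^\bullet(Y,\bO)\simeq E(\bO).
\]
\end{enumerate}
In the Hodge case, the same statements hold for MHS and Hodge filtrations.
\end{theorem}
\begin{proof}
Apply Lemma \ref{resolve} to $(\sA(\bO),J)$, obtaining $\hat\sA$, and let $A=\Gamma(X,\hat\sA)$ be its CDGA of global sections in $\ind\,\cT$. By Lemma \ref{nori}, the terms of each $J_a\hat\sA$ have no higher cohomology. Hence
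\[
\H^n(\gr^J_aA)=\H^n(X,\gr^J_a\sA(\bO)),
\]
compatibly with products and connecting maps. Since $\hat\sA\simeq\oR j_*\bO$, the maps
\[
\rat\,A\to A^\bullet(Y,\rat\,\hat\sA)\leftarrow A^\bullet(Y,\bO)
\]
are quasi-isomorphisms. The restriction map $\H^*(A)\to\H^*(Y,\bO)$ is a morphism in $\ind\,\cT$, so we have (1).

For (2), the exact tensor functor $\gr^W$ gives a filtered CDGA $B=\bigoplus_wB(w)$, with $B(w)=\gr^W_wA$. Theorem \ref{purity} shows that $\H^n(\gr^J_aB(w))=0$ unless $w=n+a$. Consider the multiplicative filtration
\[
(\Dec J)_kB^n=\{b\in J_{k-n}B^n:\ db\in J_{k-n-1}B^{n+1}\},
\]
which is exhaustive and vanishes for $k<0$. By \cite[Proposition 1.3.4]{Hodge2}, the natural map
\[
\gr^{\Dec J}_kB(w)\to\Big(\bigoplus_n\H^n(\gr^J_{k-n}B(w))[-n],\ d_1\Big)
\]
is a quasi-isomorphism. Its target is zero for $k\ne w$, and is the weight $w$ part of $E(\bO)$ for $k=w$. We therefore have quasi-isomorphisms of CDGAs
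\[
\gr^WA\ \longleftarrow\ \bigoplus_w(\Dec J)_wB(w)\ \longrightarrow\ E(\bO).
\]
The weight $0$ part of the middle algebra is $\R$, so both maps respect augmentations.

For (3), we use the canonical splittings $V\ten\cS\cong\gr^WV\ten\cS$ of \cite[\S 13]{Pridham}. They are functorial in $V\in\cT$ and compatible with tensor products, so they give an isomorphism $A\ten\cS\cong\gr^WA\ten\cS$ of CDGAs. Combine this with (2). Setting $x=0$ gives the real quasi-isomorphism.

Next, we remove negative weights. For $V\in\ind\,\cT$, let $V^+$ be the largest subobject of weights $\ge0$. If $V=V^+$, then $W_{-1}$ of its injective hull meets $V$ trivially, so is zero. Such $V$ therefore have injective resolutions in weights $\ge0$, and are acyclic for the left exact functor $(-)^+$. Global sections preserve injectives, so each term of $A$ is injective, apart from a summand $O(R)$ in degree $0$. The cohomology of $A$ has weights $\ge0$ by (W2). Both the terms and the cohomology of $A$ are thus acyclic for $(-)^+$, so the subalgebra $A^+$ is quasi-isomorphic to $A$. We replace $A$ by $A^+$.

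Finally, take two resolutions $\hat\sA_1,\hat\sA_2$, possibly on different compactifications. On $Y$, their stalks are tensor products of $\bO_x$ with resolutions of $\R$. Thus $\hat\sA_1|_Y\ten_{\bO}\hat\sA_2|_Y$ is again a resolution of $\bO$. Apply Lemma \ref{resolve} to it, with the trivial filtration, and take sections over $Y$. Both candidates for $A$ map quasi-isomorphically to the resulting CDGA in $\ind\,\cT$.
\end{proof}

\begin{corollary}
The Hopf algebra $O(\varpi_1(Y,y)^{\rho,\mathrm{Mal}})$ and the duals of the groups $\varpi_n(Y,y)^{\rho,\mathrm{Mal}}$, $n\ge2$, carry $\cS$-split ind-MTS, and ind-MHS in the Hodge case. Their associated graded objects are the corresponding invariants of $E(\bO)$, compatibly with Whitehead brackets.
\end{corollary}
\begin{proof}
These invariants are computed by the reduced bar construction \cite[\S 4]{Pridham}. That construction preserves quasi-isomorphisms, makes sense in $\ind\,\cT$, and commutes with $\gr^W$.
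\end{proof}

\subsection{Semisimple monodromy}

\begin{theorem}\label{gysin}
If the monodromy of $\rho$ around each $D_i$ is semisimple, then Theorem \ref{main} holds with $\Gys(\bO)$ in place of $E(\bO)$. Here $\H^p(X,\oR^bj_*\bO)$ has weight $p+2b$.
\end{theorem}
\begin{proof}
Replace $J$ by the good truncation filtration on $\sA(\bO)$. This is multiplicative, with $b$th graded piece $\oR^bj_*\bO[-b]$, and the first page of its spectral sequence is $\Gys(\bO)$. The proof of Theorem \ref{main} applies once we know that $\H^p(X,\oR^bj_*\vv)$ is pure of weight $p+2b$ for each lisse summand $\vv$ of $\bO$.

Near a point of $D$, the complexification of $\vv$ is a sum of local systems of rank one. The K\"unneth formula then shows that
\[
\oR^bj_*\vv\to\bigoplus_{|\sigma|=b}i_{\sigma*}i_\sigma^*\oR^bj_*\vv
\]
is an isomorphism, and that each summand is an intermediate extension up to shift. All $N_i$ vanish, so $i_\sigma^*\oR^bj_*\vv$ is locally $\Psi_\sigma(-b)$, which is pure of weight $2b$ by Lemma \ref{monodromy}. Theorem \ref{input}(2) gives the required purity.
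\end{proof}

\begin{remark}
Quasi-unipotence is needed only for the Hodge refinement, because it is built into Saito's theory. Pridham's Hodge structures also allow unitary monodromy of infinite order, where we obtain the twistor statement. For unitary monodromy, Theorem \ref{gysin} recovers his associated graded algebra. We have not compared our extension data with those of his analytic construction.
\end{remark}

\section{Obstructions to simpler models}\label{examples}

\subsection{The Gysin algebra}

Let $\bU_m$ be the local system on $\mathbb G_m$ with fibre $\R[s]/s^m$ and monodromy $e^s$. The next lemma adapts the bound on Jordan blocks in \cite{BLW}.

\begin{lemma}\label{jordan}
Assume that $\H^1(X,\R)=0$, and that $A^\bullet(Y,\bO)\simeq\Gys(\bO)$ as $R$-equivariant CDGAs. Take a morphism $f\colon Y\to\mathbb G_m$, and a local system $\vv$ coming from a finite-dimensional $R$-representation, with $\H^0(Y,\vv)=0$. Then the $\R[s]$-module $\H^1(Y,\vv\ten f^*\bU_m)$ is a sum of copies of $\R[s]/s$ and $\R[s]/s^m$.
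\end{lemma}
\begin{proof}
The cohomology of $\vv\ten f^*\bU_m$ is computed by $A^\bullet(Y,\vv)[s]/s^m$ with differential $d+s\xi$, for a closed real $1$-form $\xi$. Adding $dg$ to $\xi$ conjugates the differential by $e^{sg}$. Filtering by powers of $s$ shows that quasi-isomorphisms preserve the cohomology of such twisted complexes. We may therefore use $\Gys(\vv)$ instead, with $\xi$ a cocycle in $\Gys(\R)^1$.

Grade $\H^p(X,\oR^bj_*-)$ by $p+2b$. This grading is respected by products and by $d_2$. Since $\H^1(X,\R)=0$, the element $\xi$ has grade $2$. Giving $s$ grade $-2$ makes
\[
d_2+s\xi\colon\Gys(\vv)^1[s]\to\Gys(\vv)^2[s]
\]
a homogeneous map of finite free graded $\R[s]$-modules. The source is generated in grades $1,2$, and the target in grades $2,3,4$. In its graded Smith normal form, a non-zero entry $s^k$ thus has $2k\le3$, so the entries are $0$, $1$ or $s$. As $\Gys(\vv)^0=0$, our cohomology group is the kernel of this map modulo $s^m$.
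\end{proof}

Put $C=\bP^1-\{0,1,\infty\}$, and take
\[
Y=\{(u,v)\in C^2:u\ne v\}\cong M_{0,5},\qquad f=u/v\colon Y\to C.
\]
The map $f$ is a topological fibre bundle. Our local systems are built by a convolution construction in the manner of Katz \cite{Katz}.

\begin{theorem}\label{counter}
For each $n\ge2$, there is a semisimple local system $\vv$ of geometric origin on $Y$, with $\H^0(Y,\vv)=0$, such that the modules $\H^1(Y,\vv\ten f^*\bU_m)$ have dimension bounded independently of $m$, and contain $\R[s]/s^n$ for $m\ge n$.

Consequently, if $\vv$ comes from an $R$-representation, then $A^\bullet(Y,\bO)$ is not equivariantly quasi-isomorphic to $\Gys(\bO)$ for any normal crossings compactification of $Y$.
\end{theorem}
\begin{proof}
Let $\bH$ be the $(n-1)$th symmetric power of the first cohomology of the Legendre family over $C$. It is irreducible, its monodromy at each of $0$ and $1$ is a unipotent Jordan block of size $n$, and its only eigenvalue at $\infty$ is $(-1)^{n-1}$. Let $\bL$ be the rank one local system of $\sqrt{1-z}$. On the space $Z$ of distinct triples in $C$, consider
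\[
\bF=\bH\boxtimes\bH\boxtimes\bL,\qquad p\colon Z\to Y,\quad p(z_1,z_2,z_3)=(z_1/z_3,\,z_2/z_3).
\]
The fibre of $p$ is $\bP^1-\{0,\infty,1,1/u,1/v\}$, with coordinate $z=z_3$. On it, $\bF$ is $\bH(uz)\ten\bH(vz)\ten\bL(z)$. The only eigenvalue at $\infty$ is $-1$, so $\bF$ has no invariants or coinvariants on the fibre. Writing $k\colon Z\to\bP^1\times Y$ for the inclusion and $\bar p$ for the projection, we obtain an exact sequence of local systems
\begin{equation}\label{seq}
0\to\vv\to\oR^1p_*\bF\to\bigoplus_cQ_c\to0,\qquad\vv:=\oR^1\bar p_*k_*\bF.
\end{equation}
Here $c$ runs over the five punctures, and $Q_c$ consists of the local coinvariants at $c$. The boundary of $Z$ is smooth, so $k_*\bF$ is an intermediate extension up to shift. By the decomposition theorem \cite[6.2.5]{BBD}, $\vv$ is semisimple of geometric origin.

At the puncture $0$, the fibre of $Q_0$ is
\[
\R[T_1^{\pm1},T_2^{\pm1}]\big/\big((T_1-1)^n,\ (T_2-1)^n,\ T_1T_2-1\big).
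\]
This local system extends to $\mathbb G_m^2$, with the loops in $u$ and $v$ acting by $T_1$ and $T_2=T_1^{-1}$. Hence $Q_0\cong f^*\bU_n$.

We claim that $f_*\oR^1p_*\bF=0$. Since $p_*\bF=0$, its stalk at $b\in C$ is $\H^1(Z_b,\bF)$, where $Z_b=\{z_1=bz_2\}\subset Z$. Put $C_b=C-\{1/b\}$. Then $Z_b$ is the complement in $C_b\times C$ of the disjoint smooth curves $\Gamma=\{z_3=z_2\}$ and $\Gamma'=\{z_3=bz_2\}$. The local system $\bF$ extends to $C_b\times C$ as $(\bH(bz)\ten\bH(z))\boxtimes\bL$, giving a Gysin sequence
\[
\H^1(C_b\times C,\bF)\to\H^1(Z_b,\bF)\to\H^0(\Gamma,\bF)\oplus\H^0(\Gamma',\bF).
\]
The local systems $\bH(bz)$ and $\bH(z)$ are irreducible, and only the second is ramified at $1$. Their tensor product therefore has no invariants. Neither has $\bL$, so the left-hand group vanishes by the K\"unneth formula. The right-hand groups vanish because the only eigenvalue at $\infty$ is $-1$. This proves the claim.

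Applying $f_*$ to \eqref{seq} now gives $f_*\vv=0$ and an embedding $\bU_n\hookrightarrow\oR^1f_*\vv$. By the Leray spectral sequence,
\[
\H^1(Y,\vv\ten f^*\bU_m)=\mathrm{Hom}_{\pi_1(C)}(\bU_m^\vee,\ \oR^1f_*\vv).
\]
Since $\bU_m^\vee$ is a cyclic module, the dimension is at most the rank of $\oR^1f_*\vv$. For $m\ge n$, this group contains $\mathrm{Hom}(\bU_m^\vee,\bU_n)\cong\R[s]/s^n$.

For large $m$, the module thus has no summand $\R[s]/s^m$, but is not killed by $s$. Every smooth compactification $X$ of $Y$ is rational, so has $\H^1(X,\R)=0$. Lemma \ref{jordan} gives the last statement.
\end{proof}

\subsection{Intersection cohomology}

The usual weight filtration of $\oR j_*\bO$ begins with the intersection complex $\mathrm{IC}(\bO)$, normalised to restrict to $\bO$ on $Y$. If that filtration came from an equivariant multiplicative filtration on a sheaf of CDGAs, then $\mathrm{IC}(\bO)$ would be a commutative algebra. The following example is related to the self-intersection defect of the Jacobi line bundle studied in \cite{BKK}.

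Let $X$ be the blow-up of $\bP^2$ in the nine base points of the Hesse pencil, with elliptic fibration $f\colon X\to\bP^1$. Let $D$ be the union of the four singular fibres, which are triangles. Let $\bH=\oR^1f_*\R$ on the smooth locus $B\subset\bP^1$, and let $\rho\colon\pi_1(Y,y)\to\mathrm{SL}_2(\R)$ be the monodromy of $f^*\bH$.

\begin{proposition}\label{hesse}
There is no equivariant morphism $\mathrm{IC}(\bO)\ten\mathrm{IC}(\bO)\to\mathrm{IC}(\bO)$ in the derived category which extends the product on $\bO$ and makes $\mathrm{IH}^*(X,\bO)$ associative and graded-commutative.
\end{proposition}
\begin{proof}
Assume that such a morphism exists. Away from the nodes of $D$ we have $\mathrm{IC}(\bO)=j_*\bO$, so there the morphism is the usual product. It is also the usual product on the invariant part $\R_X$.

By the decomposition theorem, $\mathrm{IH}^1(X,f^*\bH)\to\H^0(B,\bH\ten\bH)$ is surjective. Choose a class $\alpha$ mapping to the symplectic form. With respect to a basis of the standard representation, $\alpha$ has components $\alpha_1,\alpha_2\in\mathrm{IH}^1(X,\bO)$. Graded commutativity makes $\theta=\alpha_1\alpha_2$ invariant, so $\theta\in\H^2(X,\R)$. Its restriction to a smooth fibre is non-zero, because the symplectic form is non-degenerate.

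Each of the nine exceptional curves is a section of $f$, meeting $D$ transversally away from the nodes. The restriction of $\alpha$ to it lies in $\H^1(\bP^1,k_*\bH)$, for $k\colon B\to\bP^1$. This group is zero, since $\H^0$ and $\H^2$ vanish and the Euler characteristic is $2\cdot(-2)+4=0$. Hence $\theta$ is orthogonal to all exceptional curves. It is therefore a non-zero multiple of the class of a line, and $\theta^2\ne0$. But associativity and graded commutativity give $\theta^2=-\alpha_1^2\alpha_2^2=0$.
\end{proof}

\end{document}
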